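\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}

\title{A criterion for commuting homotopy limits and smash products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cali}{\mathcal{I}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\cale}{\mathcal{E}}
\newcommand{\calr}{\mathcal{R}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bfE}{\mathbf{E}}
\newcommand{\bft}{\mathbf{t}}
\newcommand{\sma}{\wedge}
\newcommand{\Or}{\operatorname{Or}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\op}{\operatorname{op}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\hocolim}{\operatorname{hocolim}}
\newcommand{\holim}{\operatorname{holim}}
\newcommand{\at}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
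\newtheorem{addendum}[theorem]{Addendum}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\makeatletter\let\c@equation=\c@theorem\makeatother
\renewcommand{\theequation}{\thetheorem}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\begin{abstract}
L\"uck, Reich and Varisco gave sufficient conditions for a homotopy limit of spectra to commute with a smash product over the orbit category of a discrete group. We give conditions that are necessary and sufficient. For countable cell complexes $X$ and $Y$, smashing with $X$ commutes with mapping out of $Y$ exactly when the quotients $X/X'\sma Y/Y'$ by finite subcomplexes form a stably trivial direct system. Nothing is assumed about isotropy groups, orbit types, dimensions or connectivity. For finite-dimensional $Y$ and bounded below spectra the condition becomes homological. We also show that after completion at a prime the two processes commute only for three evident reasons.
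\end{abstract}

\maketitle

\section{Introduction}

Given $CW$-complexes $X$ and $Y$ and a spectrum $\bfE$, one can smash with $X$ before or after mapping out of $Y$. The results are compared by a map
\[
X_+\sma\map(Y_+,\bfE)\to\map(Y_+,X_+\sma\bfE).
\]
It is a weak equivalence if $X$ or $Y$ is finite. Less obviously, it is also one for $X=B\bbZ[1/2]$ and $Y=B\bbZ[1/3]$. The simplest instance of our main result says that, for countable $X$ and $Y$, the map is a weak equivalence for all $\bfE$ if and only if each quotient $X/X'\sma Y/Y'$ by finite subcomplexes maps stably trivially to a later one.

We work in the equivariant setting of L\"uck, Reich and Varisco~\cite{LRV}. Let $G$ be a discrete group, $X$ a $G$-$CW$-complex, $\cali$ a small category and $Y$ a contravariant $\cali$-$CW$-complex. We call $X$ or $Y$ \emph{finite}, respectively \emph{countable}, if it has finitely, respectively countably, many equivariant cells. We call $X$ \emph{proper} if its isotropy groups are finite. For a subgroup $H\subset G$ with centralizer $Z_GH$ put
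\[
X\at H=Z_GH\backslash X^H .
\]
A functor $\bfE$ from $\cali^{\op}\times\Or(G)$ to $\Omega$-spectra is \emph{admissible} if it satisfies the standing assumption of~\cite{LRV}: via transport groupoids it is the restriction of a functor on $\cali^{\op}\times\mathrm{GROUPOIDS}$ that preserves equivalences in the second variable. It is \emph{$e$-connective} if $\pi_j\bfE(c,G/H)=0$ for all $j<e$, all $c$ and all $H$. It is \emph{bounded below} if this holds for some $e$. With $\mathbf R$ denoting fibrant replacement, there is a natural map
\[
\bft\colon X_+\sma_{\Or(G)}\map_\cali(Y_+,\bfE)\to
\map_\cali\bigl(Y_+,\mathbf R(X_+\sma_{\Or(G)}\bfE)\bigr).
\]
For the classifying space $Y=E\cali$ it compares the smash product with $\holim_\cali$.

\begin{question}[{compare \cite[Question~1.1]{LRV}}]\label{q}
For which pairs $(X,Y)$ is $\bft$ a weak equivalence for all admissible $\bfE$, or for all bounded below admissible $\bfE$?
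\end{question}

By \cite[Theorem~1.2]{LRV}, the following four conditions together are sufficient.
\begin{enumerate}
\item[(A)] $Y$ is finite-dimensional.
\item[(B)] $\bfE$ is bounded below.
\item[(C)] $X$ is proper and has finitely many orbit types.
\item[(D)] The groups $H_i(X\at H;\bbZ)$ are finitely generated.
\end{enumerate}
The first part of our main theorem replaces (C) and (D) by the exact condition. The second part drops (A) and (B) as well.

\begin{theorem}\label{main}
Let $X$ and $Y$ be countable.
\begin{enumerate}
\item Suppose that $Y$ is finite-dimensional. Then $\bft$ is a weak equivalence for all bounded below admissible $\bfE$ if and only if the following holds. For every $i$ and all finite subcomplexes $X'\subset X$, $Y'\subset Y$ there are finite subcomplexes $X''\supset X'$, $Y''\supset Y'$ such that the map of integral homology groups
\begin{multline*}
\qquad H_i\bigl((X\at H,X'\at H)\times(Y(c),Y'(c))\bigr)\\
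\to H_i\bigl((X\at H,X''\at H)\times(Y(c),Y''(c))\bigr)
\end{multline*}
is zero for all subgroups $H$ and all objects $c$.
\item Let $Y$ have any dimension. Then $\bft$ is a weak equivalence for all admissible $\bfE$ if and only if the following holds. For all finite subcomplexes $X'$, $Y'$ there are finite subcomplexes $X''\supset X'$, $Y''\supset Y'$ such that
\[
X/X'\sma Y/Y'\to X/X''\sma Y/Y''
\]
is stably null-homotopic, in the sense of Section~\ref{basics}.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{commuting}. There we also settle the remaining case, where (B) is kept and (A) is dropped (Theorem~\ref{remaining}). Thus Question~\ref{q} is answered for all countable pairs. The condition in that last case is less transparent, because it has to keep track of the dimensions of cells.

At a single prime the answer is simpler, and countability is not needed for proper $X$. Let $C(X;k)$ and $C(Y;k)$ be the cellular chain complexes with coefficients in $k$ described in Section~\ref{basics}. Such a complex is \emph{of finite type}, \emph{finite-dimensional} or \emph{finite} if it is quasi-isomorphic to a bounded below complex of projectives that is, respectively, degreewise finitely generated, bounded, or both.

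\begin{theorem}\label{prime}
Let $p$ be a prime and $k=\bbF_p$. Let $X$ be proper or countable, and let $Y$ be arbitrary. Then $\bft$ is a $p$-adic equivalence for all bounded below admissible $\bfE$ if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $C(X;k)$ is finite;
\item[(b)] $C(Y;k)$ is finite;
\item[(c)] $C(X;k)$ is of finite type and $C(Y;k)$ is finite-dimensional.
\end{enumerate}
It is a $p$-adic equivalence for all admissible $\bfE$ if and only if (a) or (b) holds.
\end{theorem}

The results of~\cite{LRV} also come with a range of degrees and a rational variant. If one asks for commutation with all finite-dimensional $Y$ at once, these have the following form, valid for every $X$.

\begin{theorem}\label{range}
For any $G$-$CW$-complex $X$ and any $m\ge0$ the following are equivalent.
\begin{enumerate}
\item For every finite subcomplex $X'$ there is a finite subcomplex $X''\supset X'$ such that $H_i(X\at H,X'\at H)\to H_i(X\at H,X''\at H)$ is zero for all $H$ and all $i\le m$.
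\item For every $\cali$, every $d$-dimensional $Y$ and every $e$-connective admissible $\bfE$, the map $\pi_j(\bft)$ is bijective for $j<m+e-d$ and surjective for $j=m+e-d$.
\end{enumerate}
If $X$ is proper, they hold if and only if (C) holds and (D) holds for $i\le m$.
\end{theorem}

\begin{addendum}\label{add}
Theorem~\ref{range} stays true with the following three changes. In (i) the maps are only required to be annihilated by a common positive integer. In (ii) the map $\pi_j(\bft)$ is replaced by $\pi_j(\bft)\otimes\bbQ$. In (D) the groups are only required to be almost finitely generated, that is, finitely generated after multiplication by some positive integer. The kernels and cokernels occurring in (ii) are then annihilated by an integer that depends only on $X$ and $m$.
\end{addendum}

For proper $X$, \cite[Theorem~1.2 and Addendum~1.3]{LRV} also control the kernel in degree $m+e-d$. Apart from this point those results are special cases of Theorem~\ref{range} and its addendum, which show in addition that their hypotheses are necessary.

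Topological cyclic homology is a homotopy limit over a category $\mathcal{RF}$, and this was the motivation for~\cite{LRV}; see~\cite{LRRV} for applications. We record what our criterion says about this category.

\begin{corollary}\label{cor}
Let $X$ be countable, and let $\cali$ be $\mathcal{RF}$ or the ordered set of natural numbers. Then $X_+\sma_{\Or(G)}-$ commutes with $\holim_\cali$ on all bounded below admissible $\bfE$ if and only if condition (i) of Theorem~\ref{range} holds for every $m$.
\end{corollary}

Particular diagrams can behave better. For instance, topological cyclic homology modulo $p$ preserves colimits of connective cyclotomic spectra~\cite{CMM}.

We now describe the relation to other work. The case of ordinary products goes back to Adams~\cite[Theorem~III.15.2]{Adams}. That (a), (b) and (c) suffice is a form of the classical tensor evaluation lemma~\cite{AF}; the point of Theorem~\ref{prime} is the converse. Theorem~\ref{range} is a counterpart for spectra of the finiteness criteria of Bieri--Eckmann~\cite{BE} and Brown~\cite{Brown}, whose Bredon versions are in~\cite{MN} and~\cite{FW}. The idea of asking a direct system of homology groups to be essentially trivial is Brown's. These criteria constrain one variable at a time, whereas Theorem~\ref{main} measures how $X$ and $Y$ interact. Such an interaction is known for diagrams of sets, where limits and colimits over finite groups of coprime orders commute~\cite{BJLS}.

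We close with three examples. In the first two, $G$ and $\cali$ are trivial.

\begin{example}
Let $X=B\bbZ[1/p]$ and $Y=B\bbZ[1/q]$ be mapping telescopes of circles, for primes $p$ and $q$. Their quotients by finite telescopes are Moore spaces for $\bbZ/p^\infty$ and $\bbZ/q^\infty$. If $p\ne q$, the smash product of these is acyclic. So $\bft$ is always a weak equivalence, although neither space has finitely generated homology. If $p=q$, the smash products have $H_3\cong\bbZ/p^\infty$ and the transition maps are onto. So $\bft$ fails to be a weak equivalence for some bounded below $\bfE$, although it is always an $\ell$-adic equivalence for every prime $\ell$.
\end{example}

\begin{example}
Let $X=B\bbZ[1/p]$ and $Y=B\bbZ/p$. The homological condition of Theorem~\ref{main}(i) holds, because $Y$ has finite skeleta. But $\bft$ is not a weak equivalence for $\bfE=ku$. Indeed, the reduced $ku[1/p]$-cohomology of $Y$ vanishes, whereas $\widetilde{ku}{}^0(Y)\cong\bbZ_p^{p-1}$ is not torsion. So homology does not suffice without (A).
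\end{example}

\begin{example}
Let $G=\bigoplus_{\alpha<\omega_1}\bbZ/2$ with partial sums $G_\alpha$, and let $X=\hocolim_\alpha G/G_\alpha$. Then $X_+\sma_{\Or(G)}-$ is an $\omega_1$-filtered homotopy colimit, so $\bft$ is a weak equivalence for every countable $Y$. But a finite subcomplex of $X$ has no $G_\alpha$-fixed points for large $\alpha$. Hence, for $\cali$ trivial and $Y$ infinite and discrete, all the conditions in Theorems~\ref{main} and~\ref{prime} fail. Some restriction on $X$ is therefore needed in those theorems. We do not know whether Theorem~\ref{main} holds for uncountable $Y$.
\end{example}

\section{Basics about modules over a category}\label{basics}

From now on we use stable $\infty$-categories~\cite{HA}, and all constructions are derived. Connective means $0$-connective, and $m$-connected means $(m+1)$-connective.

Let $\calc$ be a small $\infty$-category with homotopy category $h\calc$. A \emph{$\calc$-module} is a contravariant functor from $\calc$ to spectra. Cell modules are built from the free modules $\Sigma^\infty_+\map(-,c)$. A module is \emph{perfect} if it is a retract of a finite cell module, or equivalently if it is compact. It is \emph{torsion} if its rationalization $K_\bbQ$ vanishes. We write $K/r$ for the cofiber of multiplication by $r$.

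A \emph{tail} of $K$ is a module $K'$ together with a map $K\to K'$ whose fiber is perfect. The quotients of a cell module by its finite subcomplexes are tails, and their colimit is zero. Every tail has one of these quotients as a further tail.

A bounded below module $K$ has a cellular chain complex $C(K;\Lambda)$ of free $\Lambda h\calc$-modules, for any commutative ring $\Lambda$. We put $C(K)=C(K;\bbZ)$. This complex computes smash products with, and maps into, Eilenberg--Mac~Lane objects. The lowest non-zero homotopy module of $K$ is the lowest non-zero homology module of $C(K)$. Finitely presented flat modules are projective. Hence a complex $C$ of finite type is finite if and only if there is an $i_0$ with $H_i(C\otimes Q)=0$ for all $i>i_0$ and all covariant modules $Q$. Here the tensor product is taken over $\Lambda h\calc$.

The next three lemmas are versions of arguments of Brown~\cite{Brown}, of Wall~\cite{Wall}, and of the ghost lemma~\cite{Christensen}.

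\begin{lemma}\label{brown}
Let $C$ be a bounded below complex of free modules. Suppose that for every $i$ and every finite subcomplex $C_0$ there is a finite subcomplex $C_1\supset C_0$ such that $H_i(C/C_0)\to H_i(C/C_1)$ is zero. Then $C$ is of finite type.
\end{lemma}

\begin{proof}
Suppose that $F\to C$ is a map from a finite complex whose cone $C'$ is $i$-connective. Represent $C'$ by a free complex starting in degree $i$. The image of $F$ lies in some $C_0$. So there is a map $C'\to C/C_1$ that is zero on $H_i$ and has finite fiber $F'$. Then $H_i(F')\to H_i(C')$ is onto. It factors through $H_i$ of a finite subcomplex of $C'$, and this module is finitely generated because $i$ is the bottom degree. Hence adding finitely many generators of degree $i$ to $F$ makes the cone $(i+1)$-connective. Now continue inductively.
\end{proof}

\begin{lemma}\label{wall}
Let $K$ be bounded below and let $\Lambda$ be $\bbZ$ or $\bbQ$. Write $K_\bbZ=K$.
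\begin{enumerate}
\item If $C(K;\Lambda)$ is of finite type, then for every $m$ there is a tail $K'$ of $K$ such that $K'_\Lambda$ is $m$-connected.
\item If $C(K;\Lambda)$ has dimension at most $d$ and $Z$ is $e$-connective, then $\map_\calc(K,Z_\Lambda)$ is $(e-d)$-connective.
\item If $C(K;\Lambda)$ is finite, then $K_\Lambda$ is a retract of $F_\Lambda$ for a perfect module $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The lowest homotopy module of $K_\Lambda$ is finitely generated. Clear the denominators of the generators, cone them off, and repeat.

(ii) The cohomology of $K$ with coefficients in $\Lambda h\calc$-modules vanishes above degree $d$. Now use the Postnikov tower of $Z_\Lambda$.

(iii) Choose $K'$ as in (i) with $m=d$. By (ii) the map $K_\Lambda\to K'_\Lambda$ is null, so $K_\Lambda$ is a retract of its fiber.
\end{proof}

\begin{lemma}\label{ghost}
Consider $(m+1)^3$ composable maps of connective modules, each inducing zero on $H_i(C(-))$ for $i\le m$. Their composite factors through an $m$-connected module.
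\end{lemma}

\begin{proof}
Let $f$ be a map out of a cell module $K$ that is null on the $(j-1)$-skeleton. It factors through $K/K^{(j-1)}$, whose $j$-skeleton is a wedge of shifted free modules. So if $g$ is zero on $\pi_j$, then $gf$ is null on the $j$-skeleton. Hence a composite of $m+1$ maps that are zero on $\pi_{\le m}$ is null on the $m$-skeleton, and factors through $K/K^{(m)}$.

The same argument applies to chain complexes. It shows that a composite of $m+1$ of the given maps is zero on $H_{\le m}(C(-)\otimes Q)$ for every $Q$. Such a composite strictly lowers the filtration of $\pi_{\le m}K(c)$ that comes from the spectral sequence
\[
H_s\bigl(C(K)\otimes\pi_t\Sigma^\infty_+\map(c,-)\bigr)\Longrightarrow\pi_{s+t}K(c).
\]
So a composite of $(m+1)^2$ of the given maps is zero on $\pi_{\le m}$. Apply the first paragraph once more.
\end{proof}

We now translate the setting of the introduction. Let $\calr$ be the $(2,1)$-category of the transport groupoids of the orbits $G/H$, with all functors and natural isomorphisms. Up to equivalence, $h\calr$ is the category of subgroups of $G$ and conjugacy classes of homomorphisms. Localizing groupoids at the equivalences gives the $(2,1)$-category of groupoids. So an admissible functor induces a functor $E$ from $\cali^{\op}\times\calr$ to spectra. Conversely, every such $E$ arises in this way up to equivalence: rectify it to a simplicially enriched functor, extend it to all groupoids by the bar construction, and apply $\mathbf R$.

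Let $N=\Sigma^\infty_+Y$, and let $M$ be the left Kan extension of $\Sigma^\infty_+X$ along $\Or(G)\to\calr$. These are cell modules over $\cali$ and $\calr$ with the same cells as $Y$ and $X$. We put $C(X;k)=C(M;k)$ and $C(Y;k)=C(N;k)$. A map as in Theorem~\ref{main}(ii) is \emph{stably null-homotopic} if the induced map of $\calr\times\cali$-modules is null.

The value of $C(M)$ at a subgroup $K$ is
\begin{equation}\label{values}
C(M)(K)\cong\bigoplus_{[\varphi\colon K\to G]}C_*\bigl(X\at{\varphi(K)}\bigr),
\end{equation}
where the sum runs over $G$-conjugacy classes of homomorphisms. It suffices to check this naturally for $X=G/L$. There it says that the $L$-conjugacy classes of homomorphisms $K\to L$ that lie over $[\varphi]$ form the set $Z_G\varphi(K)\backslash(G/L)^{\varphi(K)}$, which is immediate. The same formula holds for pairs.

Put $\overline X=\coprod_{(H)}X\at H$, with one summand for each conjugacy class of subgroups. If $X$ is proper, then finite subcomplexes of $X$ give finite subcomplexes of $\overline X$, and these exhaust $\overline X$.

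For an $\calr$-module $M'$ and an $\cali$-module $N'$ define
\[
W(M',N';E)=M'\sma_\calr\map_\cali(N',E),\qquad
V(M',N';E)=\map_\cali(N',M'\sma_\calr E),
\]
and let $T(M',N';E)$ be the cofiber of the natural map $W\to V$. We omit arguments that are clear from the context. The constructions in $\bft$ are homotopy invariant~\cite[Section~3]{LRV}, so $T=T(M,N;E)$ is the cofiber of $\bft$. The functor $T$ is exact in each variable and vanishes if $M'$ or $N'$ is perfect. Hence it is unchanged by passing to tails. Let $M_\alpha$ run over the finite subcomplexes of $M$. Since $\colim_\alpha W(M/M_\alpha,N)=0$, we get
\begin{equation}\label{colim}
T\simeq\colim_\alpha V(M/M_\alpha,N).
\end{equation}

\begin{lemma}\label{easy}
Let $k$ be a prime field. Suppose that condition (a) or (b) of Theorem~\ref{prime} holds for $k$, or that (c) holds and $E$ is bounded below. Then $T(E)/p=0$ if $k=\bbF_p$, and $T(E_\bbQ)=0$ if $k=\bbQ$.
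\end{lemma}

\begin{proof}
Let $k=\bbQ$. Then $T(M,N;E_\bbQ)$ depends only on $M_\bbQ$ and $N_\bbQ$, so (a) and (b) follow from Lemma~\ref{wall}(iii). In case (c), parts (i) and (ii) of that lemma give tails $M'$ for which $W(M',N;E_\bbQ)$ and $V(M',N;E_\bbQ)$ are as highly connected as we wish.

Let $k=\bbF_p$. The complex $C(M/p)$ is $C(M;\bbF_p)$ regarded over $\bbZ$, and likewise for $N$. Each of the three finiteness properties survives this restriction of scalars, because a projective module over $\bbF_p$ is a summand of $P/p$ with $P$ free over $\bbZ$. The argument above with $\Lambda=\bbZ$ therefore gives $T(M/p,N/p;E)=0$. So $p$ acts invertibly on $T/p$. It also acts nilpotently, and hence $T/p=0$.
\end{proof}

\section{Commuting homotopy limits and smash products}\label{commuting}

In this section $X$ and $Y$ are countable. Choose exhaustions $0=M_0\subset M_1\subset\cdots$ of $M$ and $0=N_0\subset N_1\subset\cdots$ of $N$ by finite subcomplexes. Put $M^a=M/M_a$ and $N^b=N/N_b$. For tails $M'\to M''$ and $N'\to N''$ let
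\[
\theta\colon W(M',N'')\to V(M'',N')
\]
be the natural map. We start with the lemma behind all necessity statements in this section.

\begin{lemma}\label{test}
Let $\cale$ be the class of all $E$, or the class of all $e$-connective $E$. Suppose that $T(E)=0$ for all $E\in\cale$. Then for every $a$ there is an $a'\ge a$ with the following property. For every $b$ there is a $b'\ge b$ such that
\[
\pi_0V(M^a,N^{b'};E)\to\pi_0V(M^{a'},N^b;E)
\]
is zero for all $E\in\cale$.
\end{lemma}

\begin{proof}
Suppose that this fails for $a$. Then for each $s\ge a$ there is a $b_s$ such that no $b'$ works for $a'=s$ and $b=b_s$. We may enlarge $b_s$, so we assume $b_s\ge s$. Taking finite wedges, we find for every $l$ an $E_l\in\cale$ and a map $\phi_l\colon N^l\to M^a\sma_\calr E_l$ whose image in $\pi_0V(M^s,N^{b_s};E_l)$ is non-zero whenever $b_s\le l$.

For fixed $j$, almost all of the modules $N_j/N_{\min(j,l)}$ vanish, so their product is their wedge. Passing to the colimit over $j$, we see that the quotient maps assemble to compatible maps $N^b\to\bigvee_{l\ge b}N^l$. Composing with the $\phi_l$ gives classes
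\[
\psi_b\in\pi_0V\Bigl(M^a,N^b;\bigvee\nolimits_{l\ge b}E_l\Bigr).
\]
By \eqref{colim}, $\psi_0$ dies in $\pi_0V(M^s,N)$ for some $s$. Put $b=b_s$. The image of $\psi_b$ in $\pi_0V(M^s,N^b)$ then dies in $\pi_0V(M^s,N)$, so it comes from $\pi_1V(M^s,N_b)$. As $N_b$ is perfect, this image has only finitely many non-zero components. But all of its components are non-zero by the choice of the $\phi_l$.
\end{proof}

For a finite subcomplex $A\subset M^a$ let $DA$ be the dual covariant functor on $\calr$, so that $K\sma_\calr DA\simeq\map_\calr(A,K)$. It has a cell of dimension $-i$ for each $i$-cell of $A$. The inclusion of $A$ defines a map
\[
\eta\colon N^{b'}\to M^a\sma_\calr(DA\sma N^{b'}).
\]
The image of $\eta$ in $\pi_0V(M^{a'},N^b;DA\sma N^{b'})$ is adjoint to the natural map $A\sma N^b\to M^{a'}\sma N^{b'}$.

\begin{proof}[Proof of necessity in Theorem~\ref{main}]
(i) Apply Lemma~\ref{test} with $e=-i$ to $E=DA\sma N^{b'}$. We find $a'$ and $b'$ such that $A\sma N^b\to M^{a'}\sma N^{b'}$ is null for all finite $A\subset M^a$ of dimension at most $i$. Every class in $H_i(C(M^a)\otimes C(N^b))$ is supported on some such $A\sma N^b$. By \eqref{values} this gives the stated condition.

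(ii) Now we may use all finite $A$. So for given $a,b$ there are $a',b'$ such that $f\colon M^a\sma N^b\to M^{a'}\sma N^{b'}$ annihilates every map from a perfect module. The source of $f$ is a sequential colimit of perfect modules $K_l$. The telescope sequence shows that $f$ factors through $\bigvee_l\Sigma K_l$. Hence the composite of $f$ with a second map of the same kind is null.
\end{proof}

For sufficiency we first extract information over fields.

\begin{lemma}\label{field}
Suppose that for all $a$ and $n$ there are $a'$ and $b'$ such that $\theta\colon W(M^a,N^{b'})\to V(M^{a'},N)$ is zero on $\pi_{\le n}$ for all connective $E$. Then for every prime field $k$ one of the conditions (a), (b), (c) holds. If $a'$ and $b'$ can be chosen independently of $n$, then (a) or (b) holds.
\end{lemma}

\begin{proof}
Write $C=C(M;k)$ and $D=C(N;k)$, with quotient maps $u\colon C^a\to C^{a'}$ and $v\colon D\to D^{b'}$. Let $Q$ be a covariant $kh\calr$-module, let $x\in H_i(C^a\otimes Q)$, and let $y\colon D^{b'}\to P$ be a chain map. For $E=Q\otimes_kP$ we have $\theta(x\otimes y)=u(x)\otimes yv$. If $u(x)\ne0$, there is a $k$-linear chain map $C^{a'}\otimes Q\to k[i]$ sending $u(x)$ to $1$. Therefore $\theta(x\otimes y)=0$ forces $u(x)=0$ or $yv\simeq0$.

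Assume that $D$ is not finite. Then $v\not\simeq0$, since otherwise $D$ would be a retract of $D_{b'}$. Taking for $y$ the identity, we see that $u$ is zero on $H_i(-\otimes Q)$ for $i\le n$. With $Q$ free, Lemma~\ref{brown} shows that $C$ is of finite type.

If $a'$ does not depend on $n$, then $u$ is zero on $H_i(-\otimes Q)$ for all $i$. The same is true if $D$ is not finite-dimensional and $n\ge0$. Indeed, let $y$ collapse the $(i-1)$-skeleton. Then $yv\not\simeq0$, and $x\otimes y$ has degree $0$ for the connective coefficients $Q\otimes P[-i]$. In both cases take $a=0$. We get $H_i(C\otimes Q)=0$ for $i>\dim M_{a'}$, so $C$ is finite.
\end{proof}

Let $\Gamma Z$ be the fiber of $Z\to Z_\bbQ$, and let $\widehat Z=\map(\Gamma S^0,Z)$ be the profinite completion. The spectrum $\Gamma S^0$ has cells in dimensions $-1$ and $0$. So completion preserves connectivity, and $\Gamma$ lowers it by at most one. Both functors annihilate rational spectra.

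\begin{proof}[Proof of sufficiency in Theorem~\ref{main}]
We treat both parts together. Fix $E$. In part (i) let $E$ be $e$-connective and let $d=\dim Y$.

\emph{Step 1.} We claim:
\begin{enumerate}
\item[($*$)] For all tails $M'$, $N'$ and every $n$ there are further tails $M''$, $N''$ such that $\theta\colon W(M',N'')\to V(M'',N')$ factors through an $n$-connected spectrum.
\end{enumerate}
The conclusion persists when $M''$ and $N''$ are replaced by further tails. It suffices to consider $M'=M^a$ and $N'=N^b$. For $L=\map_\cali(N^{b'},E)$, the map $\theta\colon W(M^a,N^{b'})\to V(M^{a'},N^b)$ is adjoint to the composite
\[
(M^a\sma N^b)\sma_\calr L\to(M^{a'}\sma N^{b'})\sma_\calr L\to M^{a'}\sma_\calr E,
\]
in which the second map is evaluation. In part (ii) we can make the first map null, for all $E$ at once. In part (i), given $m$, formula \eqref{values} and Lemma~\ref{ghost} provide $a'$ and $b'$ such that $M^a\sma N^b\to M^{a'}\sma N^{b'}$ factors through an $m$-connected module $K$. Then $\theta$ factors through $\map_\cali(N^b,K\sma_\calr L)$, which is $(m+e-2d)$-connected. This proves~($*$).

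These choices depend on $E$ at most through $e$. So Lemma~\ref{field} applies, with its stronger conclusion in part (ii). By Lemma~\ref{easy}, $T/p=0$ for all primes $p$. Thus \emph{$T$ is rational}, and $W\to V$ becomes an equivalence after applying $\Gamma$ or completing, for all tails.

\emph{Step 2.} Suppose that $C(K;\bbQ)$ is finite, where $K$ is $M$ or $N$. We use Thomason's trick (see~\cite{Neeman}) to make $K$ torsion. By Lemma~\ref{wall}(iii), $K_\bbQ$ is the image of an idempotent $\epsilon$ on $F_\bbQ$ with $F$ perfect. A non-zero multiple of $1-\epsilon$ comes from an endomorphism of $F$. Its cofiber $F'$ satisfies $F'_\bbQ\simeq(K\vee\Sigma K)_\bbQ$, and a non-zero multiple of this equivalence comes from a map $F'\to K\vee\Sigma K$. So $K\vee\Sigma K$ has a torsion tail.

Replacing $K$ by this tail preserves ($*$), and it replaces $T$ by the wedge of $T$ and a shift of $T$. We may therefore assume that $K$ is torsion. A map from a perfect module $F$ to $K$ then extends over $F/r$ for some $r>0$. Hence every tail of $K$ has a further tail that is torsion. Note also that the identity of a perfect torsion module has finite order.

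\emph{Step 3. The case that $C(N;\bbQ)$ is finite.} We may assume that $N$ is torsion. Let $\tau\in\pi_nT$. By \eqref{colim} it lifts to some $z\in\pi_nV(M^a,N)$. Choose $M''$ and $N''$ as in ($*$) for $M'=M^a$ and $N'=N$, with $N''$ torsion.

Mapping spectra out of torsion modules are complete. So $V(M^a,N'')\to V(M'',N)$ can be identified with $\widehat\theta$, and it is zero on $\pi_n$. The fiber of $N\to N''$ is perfect and torsion, so $rz$ lifts to $\pi_nV(M^a,N'')$ for some $r>0$. Hence $rz$ dies in $\pi_nV(M'',N)$, and $r\tau=0$. Since $T$ is rational, $\tau=0$.

\emph{Step 4. The case that $C(N;\bbQ)$ is not finite.} Fix $n$. In part (ii), $C(M;\bbQ)$ is finite by Lemma~\ref{field}. We assume that $M$ is torsion, and we call a tail of $M$ \emph{good} if it is torsion. In part (i), $C(M;\bbQ)$ is of finite type. We put $m=n+d-e$, and we call a tail \emph{good} if it is rationally $m$-connected. By Step~2 and Lemma~\ref{wall}(i), every tail has a further tail that is good.

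Good tails $M'\to M''$ with fiber $F$ have the following two properties for $j<n$ and all $b$:
\begin{itemize}
\item $\pi_jW(M',N^b)$ is a torsion group;
\item $\pi_jW(F,N^b)$ has finite exponent.
\end{itemize}
In part (ii) this is clear. In part (i) we use that $\map_\cali(N^b,E)$ is $(e-d)$-connective, which gives the first property. For the second, $F$ is perfect and $\tau_{<m}F$ is torsion, so a positive multiple of the identity of $F$ factors through $\tau_{\ge m}F$.

Fix a good tail $M'$ and put $W_b=W(M',N^b)$. Given $b$, use ($*$) to choose a good $M''$ and $N''=N^{b'}$. The map
\[
\Gamma W_{b'}\to\Gamma W(M'',N^b)\simeq\Gamma V(M'',N^b)
\]
is $\Gamma\theta$, so it is zero on $\pi_j$ for $j<n$. Every element of $\pi_jW_{b'}$ is torsion, so it comes from $\pi_j\Gamma W_{b'}$ and dies in $\pi_jW(M'',N^b)$. Its image in $\pi_jW_b$ therefore comes from $\pi_jW(F,N^b)$. We conclude that for $j<n$ the tower $\{\pi_jW_b\}_b$ is pro-isomorphic to a tower of groups of finite exponent.

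The class of abelian groups $B$ with $\operatorname{Hom}(\bbQ,B)=\operatorname{Ext}(\bbQ,B)=0$ contains the groups of finite exponent. It is closed under products, kernels, cokernels and extensions. By the Milnor sequence it contains $\pi_j\lim_bW_b$ for $j<n-1$. On the other hand $\lim_bV(M',N^b)=0$, because $\colim_bN^b=0$. Hence $\lim_bW_b\simeq\Sigma^{-1}T$, which is rational. It follows that $\pi_jT=0$ for $j<n$. Since $n$ was arbitrary, $T=0$.
\end{proof}

We turn to bounded below coefficients and $Y$ of arbitrary dimension. Let $U_n(A,b')$ be the quotient of $DA\sma N^{b'}$ by its cells of dimension less than $-n$.

\begin{theorem}\label{remaining}
Let $X$ and $Y$ be countable. Then $\bft$ is a weak equivalence for all bounded below admissible $\bfE$ if and only if the following holds. For all $n$ and $a$ there is an $a'\ge a$ such that, for every $b$, there is a $b'\ge b$ for which the composite
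\[
N^b\to N^{b'}\xrightarrow{\eta}M^a\sma_\calr(DA\sma N^{b'})\to M^{a'}\sma_\calr U_n(A,b')
\]
is null for all finite subcomplexes $A\subset M^a$.
\end{theorem}

\begin{proof}
Necessity is Lemma~\ref{test} with $e=-n$ and $E=U_n(A,b')$.

Conversely, assume the condition and let $E$ be connective. An element of $\pi_jW(M^a,N^{b'})$ is supported on some finite $A$, so it is given by a map $DA\sma N^{b'}\to\Sigma^{-j}E$. For $j\le n$ this map factors through $U_n(A,b')$. Hence $\theta\colon W(M^a,N^{b'})\to V(M^{a'},N^b)$ is zero on $\pi_{\le n}$. By Lemmas~\ref{field} and~\ref{easy}, for all bounded below $E$ the spectrum $T(E)$ is rational and $T(E_\bbQ)=0$. So it suffices to treat $E$ that are connective and torsion. Put
\[
J_{a,b}=\Gamma W(M^a,N^b;E)\simeq\colim_r\Sigma^{-1}W(M^a,N^b;E/r).
\]
For the coefficients $E/r$ the map $W\to V$ is an equivalence. So $J_{a,b'}\to J_{a',b}$ is zero on $\pi_j$ for $j<n$. Since $a'$ does not depend on $b$, the map of towers $\{\pi_jJ_{a,b}\}_b\to\{\pi_jJ_{a',b}\}_b$ induces zero on $\lim$ and $\lim^1$. Two such steps induce zero on $\pi_j\lim_b$ for $j<n-1$. Hence $\colim_a\lim_bJ_{a,b}=0$.

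The spectrum $W(M^a,N_b)\simeq V(M^a,N_b)$ is torsion, so we have cofiber sequences
\[
J_{a,b}\to J_{a,0}\to V(M^a,N_b).
\]
Apply $\colim_a\lim_b$. The first two terms become zero, and by \eqref{colim} the third becomes $T$.
\end{proof}

\begin{remark}
Nothing about $\calr$ was used in this section beyond the interpretation \eqref{values}. Taking $\Or(G)$ in its place gives the same theorems for all functors $\bfE$, admissible or not, with $X^H$ in place of $X\at H$. Taking an arbitrary small category decides when a homotopy colimit and a homotopy limit over countable categories commute in spectra.
\end{remark}

\section{The version at a prime}

In this section $k=\bbF_p$. To allow uncountable $Y$ we need the following lemma. With arbitrary instead of countable direct sums it is a familiar finiteness criterion; compare~\cite{Strebel}. The ultrafilter argument is modeled on that of \L o\'s for slender groups, and we have to make sure that measurable cardinals do no harm.

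\begin{lemma}\label{countable}
Let $D$ be a bounded complex of free $k\cali$-modules that is not finite. Then there are modules $P_0,P_1,\dots$ and a class in some $H^n(D;\bigoplus_sP_s)$ all of whose components are non-zero.
\end{lemma}

\begin{proof}
Suppose not. For $f\in H^n(D;\bigoplus_{j\in J}P_j)$ and $A\subset J$ let $f_A$ be the projection of $f$ to the summands in $A$. Call $A$ \emph{null} if $f_A=0$. If $A_0,A_1,\dots$ are disjoint, then $B_s=\bigcup_{l\ge s}A_l$ is null for some $s$. Otherwise the projections to the $B_s$, which together define a map to the direct sum over $s$, would give a class with no zero component.

So the null sets form an ideal that is closed under countable unions, and there is no infinite family of disjoint non-null sets. Hence, up to a null set, $J$ is a finite disjoint union of sets $A$ whose non-null subsets form a countably complete ultrafilter $\mathcal U$ on $A$.

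Assume now that each $P_j$ is the $k$-dual of a covariant module. Its values are then compact Hausdorff groups, and its structure maps are continuous. We claim that each $\mathcal U$ is principal. If not, shrink $A$ to a non-null subset of least cardinality. Well-order it so that all the segments $A_{\le i}$ have smaller cardinality, and hence are null. Represent $f$ by a cocycle, and choose cochains $h_i\colon D_{n-1}\to\bigoplus_{j\in A}P_j$ with $\delta h_i=f_{A_{\le i}}$. Define
\[
h(x)_j=\lim\nolimits_{i\to\mathcal U}h_i(x)_j .
\]
This is linear and natural in $x$. By countable completeness there is, for each $x$, an $m$ such that $h_i(x)$ has at most $m$ non-zero components for almost all $i$. So $h(x)$ has at most $m$ non-zero components, and $h$ takes values in the direct sum. Since $\{i\mid i\ge j\}\in\mathcal U$ for all $j$, we get $\delta h=f_A$. This is a contradiction. We have shown that $H^*(D;-)$ commutes with arbitrary direct sums of dual modules.

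Let $D_0\subset D$ be a finite subcomplex and put $Z=D/D_0$. By the Five Lemma, $H^*(Z;-)$ also commutes with such sums. Let $Z^\sharp\subset Z^{**}$ be the union of the double duals $F^{**}$ of the finite subcomplexes $F\subset Z$. In each degree this is a direct sum of dual modules. Filtering $Z$ by degree, we find that
\[
\colim_FH^*(Z;F^{**})\to H^*(Z;Z^\sharp)
\]
is bijective. So the inclusion $Z\to Z^\sharp$ is homotopic to a map into some $F^{**}$, and $Z\to Z/F\to(Z/F)^{**}$ is null-homotopic. The second map is injective on homology, so the first is zero on homology. By Lemma~\ref{brown}, $D$ is of finite type. Being bounded, it is finite, contrary to our assumption.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{prime}]
Sufficiency is Lemma~\ref{easy}. For the converse put $C=C(X;k)$ and $D=C(Y;k)$, and assume that neither is finite.

We first choose a finite subcomplex $C_0$, covariant modules $Q_s$ and classes $x_s\in H_{i_s}(C/C_0\otimes Q_s)$, for $s=0,1,\dots$, such that no finite subcomplex $C_1\supset C_0$ kills all the $x_s$. There are three cases.
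\begin{itemize}
\item If $C$ is of finite type, take $C_0=0$ and non-zero classes with $i_s\to\infty$. These exist because $C$ is not finite.
\item If $C$ is not of finite type and $X$ is countable, take $C_0$ and a degree $i$ for which the hypothesis of Lemma~\ref{brown} fails. Choose $Q_s$ free and $x_s$ of degree $i$ surviving the $s$-th stage of an exhaustion.
\item If $C$ is not of finite type and $X$ is proper, then some $H_i(\overline X;k)$ is infinite-dimensional. Otherwise all the groups $H_i(\overline X,\overline{X'};k)$ with $X'$ finite would be finite, and Lemma~\ref{brown} would apply by \eqref{values}. Take $C_0=0$ and linearly independent classes $x_s$, each in one summand $H_i(X\at H;k)$, with $Q_s$ free.
\end{itemize}
Note that $i_s$ is constant unless $C$ is of finite type.

Next we choose non-negative complexes $P_s$ and a chain map $f\colon D\to\bigoplus_sP_s$ none of whose components $f_s$ is null-homotopic. If $D$ is not finite-dimensional, take $P_s=D/D^{(j_s)}$ with $j_s=\max(i_s,s)$. If $D$ is finite-dimensional, replace it by a bounded free complex and use Lemma~\ref{countable}.

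Let $E=\bigoplus_sQ_s\otimes P_s[-i_s]$. It is bounded below unless (c) holds. Consider the map
\[
\sum\nolimits_sx_s\otimes f_s\colon D\to C/C_0\otimes E .
\]
As in the proof of Lemma~\ref{field}, its $s$-th component stays non-zero in $C/C_1\otimes E$ as long as $x_s$ survives. By \eqref{colim}, $T(E)\ne0$. The homotopy groups of $T(E)$ are $\bbF_p$-vector spaces, so $T(E)/p\ne0$. This proves both assertions.
\end{proof}

\section{The version in a range of degrees}

\begin{proof}[Proof of Theorem~\ref{range} and Addendum~\ref{add}]
We prove the addendum. For the theorem, take all the integers $r$ below to be $1$.

Assume (i). Apply it $(m+1)^3$ times, and use \eqref{values} and Lemma~\ref{ghost}. We obtain a tail $M\to M'$ and an integer $r>0$ such that $r$ times this map factors through an $m$-connected module $K$. Both $W(K,N)$ and $V(K,N)$ are $(m+e-d)$-connected, and hence so is $T(K,N)$. Since $T(M,N)\to T(M',N)$ is an equivalence, $r\cdot\pi_jT=0$ for $j\le m+e-d$. This gives (ii) and the last sentence of the addendum.

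Assume (ii). Fix $X'$ and $i\le m$, and let $M'$ be the tail defined by $X'$. Let $\cali$ be the discrete category of pairs $(\gamma,x)$, where $\gamma$ is an object of $\calr$ and $x\in H_i(C(M')(\gamma))$. Let $Y$ be a point at every object. Let $E(\gamma,x)$ be the Eilenberg--Mac~Lane object of the free covariant module at $\gamma$. Then
\[
\pi_iV(M',N)=\prod\nolimits_{(\gamma,x)}H_i(C(M')(\gamma))
\]
contains a tautological element. By (ii) with $d=e=0$, a positive multiple $r$ of this element comes from $\pi_iW(M',N)$. That multiple dies after collapsing some finite subcomplex $X''\supset X'$. This gives~(i).

Finally let $X$ be proper. Condition (i) with $X'=\emptyset$ shows that $r\cdot H_i(\overline X)$ is finitely generated for $i\le m$. Conversely, suppose that the groups $H_i(\overline X)$ are almost finitely generated for $i\le m$. Then so are the groups $H_i(\overline X,\overline{X'})$ for finite $X'$. A finitely generated subgroup of these dies in some $H_i(\overline X,\overline{X''})$, and (i) follows. Now $H_0(\overline X)$ is free, so it is almost finitely generated only if $X$ has finitely many orbit types. In that case $\overline X$ is a finite disjoint union of spaces $X\at H$, and the condition on $\overline X$ is (D) for $i\le m$.
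\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Both categories have countable finite-dimensional models $Y$ for $E\cali$ \cite[Section~7]{LRV}. So the condition is sufficient by Theorem~\ref{range}. The objects of both categories are the natural numbers, and there is no morphism from $c$ to $c'$ if $c>c'$. Hence a finite subcomplex $Y''$ has $Y''(c)=\emptyset$ for large $c$, while $Y(c)$ is contractible. Evaluating the condition of Theorem~\ref{main}(i) with $Y'=\emptyset$ at such an object gives condition (i) of Theorem~\ref{range}.
\end{proof}

\end{document}
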